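# The capacity of private information retrieval on every graph, to within a factor of 3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study private information retrieval (PIR) when each server stores only some of the files. Suppose that every file has at least two copies and that two servers share at most one file, as in every graph-based system. We show that an explicit convex program determines the capacity to within a factor of 3/2. The program is asymptotically exact whenever its value is much larger than the fractional cover number. Previously, even the order of magnitude was unknown for complete bipartite graphs. We also find the exact capacity of every star, which was known only up to four leaves, and we beat the rate $4/(3N)$ for large complete graphs. Finally, we settle the remaining regular systems in the model of Banawan and Ulukus.

## 1. Introduction

### The model

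A storage system has a set $V$ of $N$ non-colluding servers and $K$ files. We identify each file with the set $e\subseteq V$ of servers storing it. The system is **simple** if every file has at least two copies and any two servers share at most one file. The latter condition also says that any two files share at most one server. Graphs are the simple systems with exactly two copies of each file.

The contents $W_e$ are independent and uniform, each of entropy $L$. To retrieve $W_\theta$, the user sends queries $Q^\theta=(Q_v^\theta)_{v\in V}$ that are independent of the files. The answer $A_v^\theta$ is a fixed function of $Q_v^\theta$ and the files at $v$. All alphabets are finite. There are two requirements:

- **Correctness:** the queries and answers determine $W_\theta$.
- **Privacy:** the law of each $Q_v^\theta$ does not depend on $\theta$.

Put $d_v=H(A_v^\theta\mid Q_v^\theta)/L$. The **download cost** $D$ is the infimum of $\sum_v d_v$ over all schemes and file sizes, and the **capacity** is $C=1/D$. Our schemes have fixed-length answers, so the results also hold if download is measured by length or by $H(A_v^\theta)$.

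Write $x(S)=\sum_{v\in S}x_v$. Let $\tau$ be the least number of servers meeting every file. Let $\tau^*$ be its fractional version, the minimum of $z(V)$ over $z\ge0$ with $z(e)\ge1$ for all $e$.

### Previous results

Banawan and Ulukus [1] and Raviv, Tamo and Yaakobi [2] asked how the storage structure determines the capacity. The best previous answers are as follows.

- **General graphs.** Sadeh, Gu and Tamo [3] proved $D\ge\max\{\nu,K/\Delta_{\max}\}$, where $\nu$ is the matching number and $\Delta_{\max}$ the maximum degree. Ge, Wang, Xu and Zhang [6] proved $D\le(3/4+o(1))N$. Shanbhag and Krishnan [7] proved $D\le N-\alpha/2$, where $\alpha$ is the independence number. These bounds can differ by a factor of order $N$.
- **Complete bipartite graphs.** For $K_{a,b}$ with $a\le b$, the results of Kong et al. [5] and of [7] give
$$\sqrt{2ab}-a/2\le D\le\min\{2a\sqrt b+a,\ a+b/2\}.$$
For $b=a^2$ the ratio of the bounds has order $N^{1/4}$.
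- **Stars.** For $t$ leaves, $D$ was known to lie between about $\sqrt{2t}$ and $2\sqrt t$ [3, 5]. Yao and Jafar [4] gave a scheme for all $t$ and proved that $C=5/12$ for $t=4$. Every $t\ge5$ was open.
- **Complete graphs.** We have $4/3-o(1)\le N\,C(K_N)\le 1/(\mathrm e-2)+o(1)$, where $1/(\mathrm e-2)\approx1.3922$ [6].
- **Other exact results.** The capacity is known for cycles [1], for paths [5], and for the system with one server per pair of files [1].

Jia and Jafar [8] study a different regime, in which each storage set carries unboundedly many files.

### New results

Let $\Psi$ be the minimum of $x(V)$ over all $x\in\mathbb R_{\ge0}^V$ satisfying
$$x(e)\ge\tfrac32,\qquad (1+x_v)\,x(e\setminus v)\ge1\qquad\text{for all files }e\text{ and all }v\in e.\tag{1}$$
Equivalently, $x(e\setminus v)\ge g(x_v)$, where
$$g(x)=\max\Big\{\tfrac32-x,\ \frac1{1+x}\Big\}=\begin{cases}3/2-x,&0\le x\le1,\\ 1/(1+x),&x\ge1.\end{cases}$$
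Since $g$ is convex and decreasing, this is a convex program, and increasing coordinates preserves feasibility.

**Theorem 1.** Every simple storage system satisfies
$$\max\{\tfrac23\Psi,\ \Psi-3\tau^*,\ \Psi-2\tau\}\ \le\ D\ \le\ \Psi .$$

Thus $1/\Psi\le C\le 3/(2\Psi)$ always, and $C=(1+o(1))/\Psi$ whenever $\tau^*=o(\Psi)$. The lower bounds on $D$ hold for all schemes, including nonlinear ones.

For example, take $K_{a,b}$ with $b\ge4a$. By convexity we may use one weight $x$ on the small side and one weight $y$ on the large side. Then $ax+by\ge ax+b/(1+x)\ge2\sqrt{ab}-a$. Equality holds at the feasible point $x=\sqrt{b/a}-1$, $y=\sqrt{a/b}$. Since $\tau=a$,
$$2\sqrt{ab}-3a\le D(K_{a,b})\le2\sqrt{ab}-a .$$
So $D/\Psi$ can approach $1$. A single edge has $D/\Psi=2/3$.

**Theorem 2.** Let $t\ge2$, and let $r$ be the least positive integer with $r(r-1)\ge t-1$. The star with $t$ leaves has capacity
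$$C=\frac{r(t+r-2)}{t\,\big(t-1+r(r-1)\big)}.$$

For $t=4,5,6,7$ this gives $5/12,\ 9/25,\ 7/22,\ 2/7$. The scheme is that of Yao and Jafar. The converse is new.

The point $x\equiv3/4$ satisfies (1), so $C\ge4/(3N)$ for every simple system. For complete graphs this matches the constant of [6]. That constant is nevertheless not optimal.

**Theorem 3.** $C(K_N)\ge1.347/N$ for every $N\ge3$.

**Theorem 4.** If a simple system has $R$ copies of each file and $M<R$ files on each server, then $C=R/N$.

The problem posed in [1] is the case $M=2$, described there by an $R$-regular graph whose vertices are the files. For $R\ge3$, Theorem 4 gives $C=2/K$ for every such simple graph. The connected case $R=2$ is the cycle, solved in [1].

### Methods

Both directions use a connection with regenerating codes. Given one server's answer, its files form a code in which any symbol can be repaired from the other servers' answers. This gives a sharp inequality at each server (Section 2). A rounding argument turns these local inequalities into the global converse (Section 3).

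For achievability (Section 4), we combine generic subspaces with a product indexing like that of the Ye–Barg codes [11]. This lets one short answer cancel interference for many other servers at once.

## 2. A local inequality and the capacity of stars

The first lemma is a form of the storage–bandwidth bound for exact-repair codes with $k=d=n-1$. Prakash and Krishnan [9] proved that bound for linear codes. Tian [10] recently proved it for all codes using conditional sampling, a device going back to Zhang and Yeung [12]. We need unequal node sizes and imperfect repair, so we include a proof. We claim no novelty for its method.

**Lemma 5.** Let $X=(X_1,\dots,X_t)$ be jointly distributed random variables. For $i<j$ let $S_{ij}$ be a function of $X_i$, and write $S_j=(S_{ij})_{i<j}$. Put
$$B=H(X),\quad U=\sum_iH(X_i),\quad \Sigma=\sum_{i<j}H(S_{ij}),\quad \Delta=\sum_jH(X_j\mid S_j,X_{>j}).$$
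Then for every integer $r\ge0$,
$$\binom{r+1}2B\le\binom r2U+\Sigma+r\Delta .$$
The same holds with all entropies conditioned on a variable $Z$, if each $S_{ij}$ is a function of $(X_i,Z)$.

*Proof.* For each $r$, the conditional form follows from the unconditional one by averaging over the values of $Z$. We use induction on $r$. The case $r=0$ is trivial.

Let $Y_1,\dots,Y_t$ be conditionally independent given $X$, where $Y_i$ is drawn from the conditional law of $X_{>i}$ given $X_i$. Thus $(X_i,Y_i)$ has the law of $(X_i,X_{>i})$. Let primes denote the four quantities conditioned on $Y=(Y_1,\dots,Y_t)$. Then $\Delta'\le\Delta$, and
$$U'\le\sum_iH(X_i\mid Y_i)=\sum_iH(X_i\mid X_{>i})=B.$$
Next,
$$I(X;Y)=H(Y)-\sum_iH(Y_i\mid X_i)\le\sum_iI(X_i;Y_i)=U-B,$$
so $B'\ge2B-U$.

Fix $j$. For $i<j$, the variable $X_{>i}$ determines $S_{i+1,j},\dots,S_{j-1,j}$ and $X_{\ge j}$. By the chain rule,
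$$\begin{aligned}\sum_{i<j}H(S_{ij}\mid Y)&\le\sum_{i<j}H(S_{ij}\mid X_{>i})\le H(S_j\mid X_{\ge j})\\&=H(S_j\mid X_{>j})-H(X_j\mid X_{>j})+H(X_j\mid S_j,X_{>j}).\end{aligned}$$
Summing over $j$ gives $\Sigma'\le\Sigma-B+\Delta$.

The inequality for $r-1$, conditioned on $Y$, now yields
$$\binom r2(2B-U)\le\binom{r-1}2B+\Sigma-B+r\Delta.$$
This is the claim, because $2\binom r2-\binom{r-1}2+1=\binom{r+1}2$. ∎

**Lemma 6.** Fix a PIR scheme on a simple system, a server $v$, and distinct files $e_1,\dots,e_t$ stored at $v$. Put $m=d_v$, $\beta_i=d(e_i\setminus v)$ and $\sigma=\sum_i\beta_i$. For every integer $r\ge1$,
$$r(r+1)\,m+(2r+t-1)\,\sigma\ge2rt.\tag{2}$$
Consequently,
$$t\le m+(m+2)\sigma.\tag{3}$$

*Proof.* Measure entropy in units of $L$, and order the files so that $\beta_1\le\dots\le\beta_t$.

By privacy, we can couple $Q^{e_1},\dots,Q^{e_t}$, independently of the files, so that $v$ receives the same query in all of them. To do so, sample that query first, and then sample each $Q^{e_j}$ conditionally on it. Server $v$ then gives a single answer $A$.

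Let $X_i=W_{e_i}$. Let $Z$ consist of $A$, all the queries, and all files other than $e_1,\dots,e_t$. For all $i,j$, let $S_{ij}$ be the answers of the servers in $e_i\setminus v$ to $Q^{e_j}$. By simplicity, these servers store no other $e_{i'}$. Hence $S_{ij}$ is a function of $(X_i,Z)$, and $H(S_{ij}\mid Z)\le\beta_i$.

Conditioned on $Z$, the quantities of Lemma 5 satisfy
$$B\ge t-m,\qquad U\le t,\qquad \Sigma\le\sum_{i<j}\beta_i\le\frac{t-1}2\sigma .$$
By correctness, $Z,S_{1j},\dots,S_{tj}$ determine $X_j$. All of these except $S_{jj}$ are determined by $(S_j,X_{>j},Z)$. So $\Delta\le\sum_j\beta_j=\sigma$, and Lemma 5 gives (2).

For (3), take $r=\lfloor\sigma\rfloor+1$. Then
$$(2r-\sigma)(1+\sigma)-r(r+1)=(r-\sigma)(\sigma+1-r)\ge0.$$
Therefore (2) implies
$$m\ge\frac{(2r-\sigma)t}{r(r+1)}-\frac{2\sigma}{r+1}\ge\frac{t-2\sigma}{1+\sigma},$$
which is (3). ∎

The cases $r=1$ and $t=1,2$ of (2) are
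$$d(e)\ge1,\qquad 2m+3(\beta_1+\beta_2)\ge4.\tag{4}$$

**Proof of Theorem 2.** Note that $2\le r\le t$. Put
$$m_0=\frac{t(t-1)}{r(t+r-2)},\qquad\sigma_0=\frac{t(r-1)}{t+r-2}.$$
We must show that $D=m_0+\sigma_0$.

*Converse.* Apply (2) at the centre with parameters $\rho=r-1$ and $\rho=r$. Substitution shows that both are equalities at $(m_0,\sigma_0)$. The coefficient of $m$ minus that of $\sigma$ is $\rho(\rho-1)-(t-1)$. This is negative for $\rho=r-1$ and nonnegative for $\rho=r$. So some convex combination of the two inequalities has equal coefficients, and it reads $m+\sigma\ge m_0+\sigma_0$.

*Scheme [4].* Each file has $\binom{t-1}{r-1}+\binom{t-2}{r-2}$ bits. Using a private uniformly random labelling, give file $j$ one position for each $r$-subset of $[t]$ containing $j$. The other $\binom{t-2}{r-2}$ positions are spare.

For each $r$-set $T$, the centre returns the sum of the $r$ bits labelled $T$. Leaf $j\ne\theta$ returns its bits whose labels contain $\theta$. Leaf $\theta$ returns its spare bits. These answers determine $W_\theta$.

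The centre's query does not involve $\theta$, and each leaf sees a uniformly random set of $\binom{t-2}{r-2}$ positions. So the scheme is private. The centre's normalized download is $m_0$, and the leaves' total is $\sigma_0$. ∎

## 3. The converse in Theorem 1

Fix a scheme with downloads $d$. We turn $d$ into a solution of (1).

**Lemma 7.** Let $V_1\subseteq V$, and choose $\phi_v\ge1$ for each $v\in V_1$. Let $y\ge0$ be weights on $V\setminus V_1$ that satisfy (1) for all files disjoint from $V_1$. Then
$$\Psi\le y(V\setminus V_1)+\sum_{v\in V_1}\gamma_v,\qquad \gamma_v=\phi_v+\sum_{e:\ e\cap V_1=\{v\}}\Big(\frac1{1+\phi_v}-y(e\setminus v)\Big)_+ .$$

*Proof.* Start with $x=\phi$ on $V_1$ and $x=y$ elsewhere. For each file with $e\cap V_1=\{v\}$, add its term in $\gamma_v$ to the weight of any one server in $e\setminus v$. Such a file now has $x(e\setminus v)\ge1/(1+\phi_v)$, and hence $x(e)\ge3/2$. It also has $x(e\setminus u)\ge1$ for every $u\ne v$. So it satisfies (1). Files with at least two servers in $V_1$ satisfy (1) automatically, and files with none do so by hypothesis. ∎

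For a given $v\in V_1$, let $e_1,\dots,e_t$ be the files contributing a positive term to $\gamma_v$. Define $m,\beta_i,\sigma$ for these files as in Lemma 6. Inequality (3) holds trivially when $t=0$.

**The multiplicative bound.** Take
$$V_1=\{v:d_v>2/3\},\qquad y=\tfrac32d,\qquad\phi_v=\max\{1,d_v\}.$$
A file disjoint from $V_1$ has all weights at most $1$, and $y(e)\ge3/2$ by (4). So it satisfies (1). We claim that $\gamma_v\le\frac32m$.

If $m\ge1$, then (3) gives
$$\frac t{1+m}\le\frac m{1+m}+\frac{m+2}{m+1}\sigma\le\frac m2+\frac32\sigma .$$
Hence $\gamma_v=m+\frac t{1+m}-\frac32\sigma\le\frac32m$.

If $2/3<m<1$, then $\phi_v=1$ and every contributing file has $\beta_i<1/3$. The second inequality in (4) forces $t\le1$. If $t=0$, then $\gamma_v=1\le\frac32m$. If $t=1$, then $\gamma_v=\frac32(1-\beta_1)\le\frac32m$ by the first inequality in (4).

Lemma 7 now gives $\Psi\le\frac32d(V)$.

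**The additive bounds.** Let $z$ be any fractional cover, and take
$$V_1=\{v:z_v>2/3\},\qquad y=d+\tfrac32z,\qquad\phi_v=d_v+1.$$
On files disjoint from $V_1$, the weights $\frac32z$ already satisfy (1), so $y$ does too. By (3),
$$\gamma_v\le m+1+\frac t{m+2}-\sigma\le m+2.$$
Therefore
$$\Psi\le d(V)+\tfrac32z(V\setminus V_1)+2|V_1|.$$
An optimal fractional cover gives $\Psi\le d(V)+3\tau^*$, since $2\le3z_v$ on $V_1$. An optimal integral cover gives $\Psi\le d(V)+2\tau$. ∎

## 4. The scheme in Theorem 1

### Linear schemes

Let files be vectors in a space $X$ over a finite field $\mathbb F$. The query to $v$ is a list of linear maps $G_{v,e}:X\to\mathcal A_v$, and the answer is $A_v=\sum_{e\ni v}G_{v,e}W_e$. The user computes $\sum_v\Pi_vA_v$ for suitable linear maps $\Pi_v$. This determines $W_\theta$ provided that
$$\sum_{v\in e}\Pi_vG_{v,e}\quad\text{is zero for }e\ne\theta\text{ and injective for }e=\theta.\tag{5}$$

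To **scramble** a file $e$, choose a fresh uniform $T_e\in GL(X)$ and replace each $G_{v,e}$ by $G_{v,e}T_e$. This preserves (5). It also makes each $G_{v,e}$ uniform among the linear maps with the same image. So a server learns only that image.

### Parameters

Fix a solution $x$ of (1) with positive rational entries. Such solutions approach $\Psi$. We construct a scheme with $\dim\mathcal A_v=x_v\dim X$.

For each file $e$, fix a **leader** $\ell=\ell(e)\in e$ of maximum weight, and write $e'=e\setminus\ell$.

- Call $e$ **free** if $x(e')\ge1$. Then $x(e\setminus u)\ge1$ for every $u\in e$.
- Otherwise call $e$ **tied**, and put $s_e=g(x_\ell)$. Then $s_e\le x(e')<1$.

Choose $n$ so that all $nx_v$ and $ns_e$ are integers. Put
$$a_v=n\min\{1,x_v\},\qquad k_v=n\max\{1,x_v\},\qquad k=\max_vk_v.$$
A **colouring** is an element $c\in\Omega=\mathbb Z_{k+1}^V$. Write $\mathbf 1_S\in\Omega$ for the indicator of $S$.

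For each server $v$ and colour $j$, choose a list of $a_v$ vectors in $\mathbb F^n$, with span $P_v(j)$. Also choose $h_1,\dots,h_k\in\mathbb F^n$.

For each tied file, fix integers $0\le n_{u,e}\le a_u$, for $u\in e'$, with sum $ns_e$. Given a colouring $c$, take the first $n_{u,e}$ vectors from the list of $(u,c_u)$ for each $u\in e'$. Let $F_e(c)$ be their span, and put
$$J_e(c)=P_\ell(c_\ell)\cap F_e(c).$$

**Lemma 8.** Over some finite field, the vectors can be chosen so that the following hold.

(a) Any $n$ or fewer vectors from the lists are independent, and so are any $n$ of the $h_i$.

(b) For every tied file $e$ and every colouring $c$,
$$\mathbb F^n\otimes\mathbb F^n=\Big(\bigoplus_{i=1}^{k_\ell}J_e(c+i\mathbf 1_{e'})\otimes h_i\Big)\oplus\Big(J_e(c+\mathbf 1_\ell)\otimes\mathbb F^n\Big).$$

*Proof.* Treat all coordinates as indeterminates over $\overline{\mathbb F}_2$. It suffices to express each of the finitely many conditions as the nonvanishing of a nonzero polynomial. There is then a point where none vanishes, and its coordinates lie in a finite field. For (a) this is clear.

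Given (a), we have $\dim J_e(c)=a_\ell+ns_e-n$. This is $n/2$ if $x_\ell\le1$, and $n/(1+x_\ell)$ otherwise. In both cases the dimensions of the summands in (b) add up to $n^2$.

*Case $x_\ell\le1$.* Here $k_\ell=n$ and $h_1,\dots,h_n$ is a basis. So (b) says that, for each $1\le i\le n$,
$$P_\ell(c_\ell)\cap F_e(c+i\mathbf 1_{e'})\cap P_\ell(c_\ell+1)\cap F_e(c)=0.$$
The four spaces have spanning matrices $B_1,\dots,B_4$ in disjoint sets of indeterminates, and their codimensions add up to $n$. The system $B_1z_1=B_2z_2=B_3z_3=B_4z_4$ is therefore square. Its determinant is nonzero when the four spaces are coordinate subspaces omitting disjoint sets of coordinates.

*Case $x_\ell>1$.* Here $P_\ell=\mathbb F^n$, so $J_e=F_e$. Put $s=s_e<1/2$ and $F_i=F_e(c+i\mathbf 1_{e'})$ for $0\le i\le k_\ell$. These spaces use disjoint sets of indeterminates. Condition (b) says that $F_0\otimes\mathbb F^n$ and the $F_i\otimes h_i$ span, which is the nonvanishing of a determinant.

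Specialize $F_0$ to the span of the first $ns$ unit vectors. Write out the other $n(1-s)$ unit vectors in order, $n$ times over. Since $k_\ell\cdot ns=n\cdot n(1-s)$, this sequence cuts into $k_\ell$ consecutive blocks of length $ns$. Let block $i$ span $F_i$.

No block contains a repetition, so each of these unit vectors lies in exactly $n$ blocks. If any $n$ of the $h_i$ are independent, the spaces span. So the determinant is a nonzero polynomial. ∎

### Answers and decoding

Define
$$X=\bigoplus_{c\in\Omega}\mathbb F^n\otimes\mathbb F^n,\qquad\mathcal A_v=\bigoplus_{c\in\Omega}\ \bigoplus_{i=1}^{k_v}P_v(c_v),\qquad(\Pi_vA)(c)=\sum_{i=1}^{k_v}A(c,i)\otimes h_i.$$
Then $\dim\mathcal A_v/\dim X=a_vk_v/n^2=x_v$. The image of $\Pi_v$ is $\bigoplus_cP_v(c_v)\otimes\mathbb F^n$, and $\Pi_v$ is injective if $x_v\le1$.

For a tied file, $F_e(c)$ is the direct sum of the parts contributed by the servers $u\in e'$. Let $J_{u,e}(c)$ be the projection of $J_e(c)$ onto the part of $u$, and put $J_{\ell,e}=J_e$. These spaces depend only on the colours of the servers in $e$.

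Splitting a map into these parts gives the following.

> **Splitting.** Let $\delta\in\{0,\mathbf 1_\ell\}$. A linear map $X\to X$ with image $\bigoplus_cJ_e(c+\delta)\otimes\mathbb F^n$ can be written as $\sum_{u\in e'}\Pi_uG_{u,e}$, where $G_{u,e}$ has image $\bigoplus_{c,i}J_{u,e}(c+\delta)$.

Here we used that $\delta$ vanishes on $e'$ and that $\Pi_u$ is injective for $u\in e'$.

The user chooses the maps independently for different files, in one of three ways.

**1. A free file.** Choose $(G_{v,e})_{v\in e}$ uniformly subject to $\sum_{v\in e}\Pi_vG_{v,e}$ being the identity if $e=\theta$ and zero otherwise. For any $u\in e$, the other servers of $e$ have $\sum a_v\ge n$. By (a), their images span $X$. So solutions exist, and each single $G_{u,e}$ is uniform among all linear maps.

**2. A tied file $e\ne\theta$.** Let $G_{\ell,e}$ be any map onto $\bigoplus_{c,i}J_e(c)\subseteq\mathcal A_\ell$. This space has dimension at most $\dim X$, by the count in Lemma 8. The map $-\Pi_\ell G_{\ell,e}$ has image $\bigoplus_cJ_e(c)\otimes\mathbb F^n$. Split it among $e'$ with $\delta=0$, and then scramble $e$.

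**3. A tied file $e=\theta$.** Summing (b) over $c$ gives $X=X_1\oplus X_2$, where $X_1$ and $X_2$ come from the first and second brackets. The map $\Pi_\ell$ takes $\bigoplus_{c,i}J_e(c+i\mathbf 1_{e'})\subseteq\mathcal A_\ell$ isomorphically onto $X_1$. Choose $G_{\ell,e}$ onto that space so that $\Pi_\ell G_{\ell,e}$ is the projection onto $X_1$. Split the projection onto $X_2$ among $e'$ with $\delta=\mathbf 1_\ell$, and then scramble $e$.

In all three cases (5) holds.

### Privacy

Define shifts $\delta_{v,i}\in\Omega$ as follows. If $\theta$ is tied with leader $\ell$, put
$$\delta_{\ell,i}=i\mathbf 1_{\theta'},\qquad\delta_{u,i}=\mathbf 1_\ell\quad(u\in\theta').$$
All other shifts are zero. Each nonzero shift $\delta_{v,i}$ has $v\in\theta$ and is supported on $\theta\setminus v$.

For every tied file $e\ni v$,
$$\operatorname{im}G_{v,e}=\bigoplus_{c,i}J_{v,e}(c+\delta_{v,i}).\tag{6}$$
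For $e=\theta$ this is the construction. For $e\ne\theta$ and $v\in\theta$, simplicity gives $e\cap\theta=\{v\}$. The shift then changes no colour in $e$, so (6) holds again. For $v\notin\theta$ there is no shift.

Before sending the query to $v$, the user renames each summand $(c,i)$ of $\mathcal A_v$ as $(c+\delta_{v,i},i)$. This permutes the summands and preserves $c_v$. The user undoes the renaming when the answer arrives.

Server $v$ now sees independent maps. The map of a free file is uniform. The map of a tied file is uniform with image $\bigoplus_{c,i}J_{v,e}(c)$. This law does not depend on $\theta$, so the scheme is private. Theorem 1 follows. ∎

## 5. Complete graphs: proof of Theorem 3

Take $\mathbb F=\mathbb F_{127}$, $p=0.6735$ and $\bar p=1-p$. Let $\mathcal T$ be the law of a subspace of $\mathbb F^2$ that is a uniform line with probability $2\bar p$ and is $\mathbb F^2$ otherwise. Its mean dimension is $2p$. Two independent samples intersect in mean dimension
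$$\iota=2p^2-\eta,\qquad\text{where }\eta=\tfrac{63}{32}\bar p^2.$$
Put $\lambda=(3p^2-2p)/\eta$ and $\kappa=1-2\lambda$. Then $0<\lambda<0.066$ and $\kappa>0.868$.

All masses below are rational. After multiplying by a common denominator, they become exact counts of objects.

### Slots

A **slot** is a space $\mathbb F$ or $\mathbb F^2$ together with a **pattern**, which assigns a subspace to each edge at the server. Every server has the following stock, independent of $\theta$.

- **Plain slots** $\mathbb F$, of total mass $\kappa$. Each edge independently gets $\mathbb F$ with probability $p$, and $0$ otherwise.
- **Double slots** $\mathbb F^2$, of total mass $\lambda$. Each edge independently gets a sample of $\mathcal T$.

Let $\mathcal A_w$ be the direct sum of the slots of $w$. Let $U_{w,e}$ be the direct sum of the subspaces assigned to $e$. In units of mass, $\dim\mathcal A_w=1$ and $\dim U_{w,e}=p$. Files will have dimension $2p$, giving rate $2p/N=1.347/N$.

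### Layers

Fix $\theta=\{u,v\}$, and call the other servers **helpers**. In a **layer**, each server places some of its slots as independent subspaces of a common space. The **trace** of an edge at a server is the sum of the subspaces its placed slots assign to that edge.

In each layer, every edge other than $\theta$ will have equal traces at its two ends. The two traces of $\theta$ will intersect in $0$. We use three types of layer, and choices are independent unless stated otherwise.

**Type A** has space $\mathbb F^2$ and mass $\lambda/p$.

- Draw $Y_u,Y_v$ from $\mathcal T$, and fix a basis of $\mathbb F^2$ containing bases of both. Server $u$ places a plain slot on each basis vector in $Y_u$, and $v$ does the same for $Y_v$.
- Each basis vector in $Y_u\cup Y_v$ enters the trace of $\theta$ at exactly one server holding it, chosen uniformly.
- Each helper $w$ is *attached* with probability $p$. It then places a double slot, and the edges $uw,vw$ have traces $Y_u,Y_v$. Otherwise it places a plain slot on a uniform line, and those two traces are $0$.
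- An edge between an attached and an unattached helper has the latter's line as its trace. An edge between two unattached helpers has trace $0$. An edge between two attached helpers has trace a uniform line with probability $\bar p/p$, and $\mathbb F^2$ otherwise.

**Type B** has space $\mathbb F^2$. Both $u$ and $v$ are present with mass $2\bar p\lambda$, and each is present alone with mass $(1-2\bar p)\lambda$. The total mass is $2p\lambda$.

- A present endpoint of $\theta$ places a double slot. If it is alone, its trace of $\theta$ is $\mathbb F^2$. If both are present, their traces of $\theta$ are a uniform pair of distinct lines.
- Each helper $w$ draws $Y_w$ from $\mathcal T$ and places two plain slots on a basis containing a basis of $Y_w$. Its edges to present endpoints have trace $Y_w$, and an edge to an absent endpoint has trace $0$.
- An edge between helpers has trace $\mathbb F^2$ with probability $p$, and $0$ otherwise.

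**Type C** has space $\mathbb F$. Both endpoints are present with mass $c_2$, and each is present alone with mass $c_1$, where
$$c_2=2\bar p\kappa-\lambda\iota/p,\qquad c_1=(1-2\bar p)\kappa-\lambda(2p-\iota)/p.$$
These are positive, since each first term exceeds $0.3$ and each subtracted term is at most $2\lambda$.

- Each helper is present with probability $p$. Every present server places a plain slot.
- An edge other than $\theta$ has trace $\mathbb F$ exactly when both its ends are present. The edge $\theta$ has trace $\mathbb F$ at exactly one present endpoint, chosen uniformly.

### The stock suffices

Consider a slot placed by $u$ or $v$, and condition on its subspace for $\theta$. In each layer type, its other pattern entries are independent and have the law required by the stock. The same is true for a helper's slot, conditioned on its subspaces for the edges to $u$ and $v$. So we need only compare masses on those edges.

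*Server $u$, and symmetrically $v$.* Type B uses double slots of mass $\lambda$, and their subspace for $\theta$ has law $\mathcal T$.

In Types A and C, plain slots on vectors shared with $v$ have mass $c_2+\lambda\iota/p=2\bar p\kappa$. Half of these assign $0$ to $\theta$. The unshared ones have mass $c_1+\lambda(2p-\iota)/p=(1-2\bar p)\kappa$, and none assigns $0$ to $\theta$. Thus $u$ uses exactly its stock.

*A helper.* Type A uses double slots of mass $\lambda$, with law $\mathcal T\times\mathcal T$ on the two edges. This is exactly the stock. For plain slots, using $\lambda\eta=3p^2-2p$, we obtain:

| Nonzero on the edge to | Mass used | Stock |
|---|---|---|
| both $u$ and $v$ | $pc_2+4p\bar p\lambda=p^2\kappa$ | $p^2\kappa$ |
| $u$ only (likewise $v$ only) | $pc_1+2p(1-2\bar p)\lambda=p\bar p\kappa$ | $p\bar p\kappa$ |
| neither | $\bar p\lambda(1/p+4p)$ | $\bar p^2\kappa$ |

The last row fits because $\lambda(1/p+4p)<0.28<\bar p\kappa$.

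### The scheme

Assign slots from the stock to the layers. Let $\Pi_w$ send each used slot into its layer and each unused slot to $0$.

For $e=\{w,w'\}\ne\theta$, the spaces $U_{w,e}$ and $U_{w',e}$ have equal dimension, and $\Pi_wU_{w,e}=\Pi_{w'}U_{w',e}$. So there are maps $G_{w,e},G_{w',e}$ onto them with $\Pi_wG_{w,e}=-\Pi_{w'}G_{w',e}$.

For $\theta$, identify the file space with $U_{u,\theta}\oplus U_{v,\theta}$ and use the two projections. The maps $\Pi_u,\Pi_v$ are injective, and the traces of $\theta$ intersect in $0$. So (5) holds.

Finally, scramble every file. Each server learns only the spaces $U_{w,e}$, which do not depend on $\theta$. ∎

## 6. Regular systems: proof of Theorem 4

Summing $d(e)\ge1$ over all files gives $M\,d(V)\ge K$. Since $KR=MN$, we get $D\ge N/R$.

The scheme extends the fully connected scheme of [1]. Let files have $R$ symbols, and fix $\theta$. Every other file has at least $R-1\ge M$ servers outside $\theta$, and each server stores $M$ files. By Hall's theorem, the other files can be matched to distinct servers outside $\theta$.

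Hence, over a large field, there are nonzero coefficients $\xi_{v,e}$, for $v\in e\ne\theta$, such that the matrix $(\xi_{v,e})_{v\notin\theta,\,e\ne\theta}$ has full column rank. Here the entries with $v\notin e$ are zero.

For each $e\ne\theta$, choose an independent uniform nonzero linear functional $f_e$, and put $f_{v,e}=\xi_{v,e}f_e$. Independently, let $(f_{v,\theta})_{v\in\theta}$ be a uniform basis of the dual of the file space. Server $v$ returns the single symbol $\sum_{e\ni v}f_{v,e}(W_e)$.

Each server sees independent uniform nonzero functionals, so the scheme is private. The servers outside $\theta$ reveal every $f_e(W_e)$ with $e\ne\theta$. The remaining $R$ answers then reveal $W_\theta$. The download cost is $N/R$. ∎

## 7. What remains open

Theorem 1 does not give the exact capacity of every graph. For large complete graphs, $N\,C(K_N)$ is still known only to lie between $1.347$ and $1.3923$.

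The restriction on shared files cannot simply be dropped. Two servers sharing three files have $\Psi=3/2$ but $D=7/4$ [13]. A comparable formula for arbitrary overlaps remains to be found.
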